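\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\HS}{\mathrm{HS}}

\title[Arbitrary finite symmetry in an annulus]{Positive solutions with arbitrary finite symmetry to the Lane-Emden equation in an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which finite symmetry groups bifurcate from the positive radial solution of the Lane-Emden problem in an arbitrary annulus of $\R^N$, $N$ large: all of them do. In particular there are positive solutions without any symmetry. For groups containing $-I$ this holds for every $N\ge5$, and the number of noncongruent branches with a given group which issue from the $k$-th bifurcation point, $k$ even, grows faster than any power of $k$. The proof glues zonal harmonics inside a single eigenspace of the sphere.

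{\bf Keywords:} semilinear elliptic equations, symmetry breaking, equivariant bifurcation, spherical harmonics.

{\bf AMS Subject Classifications:} 35J91, 35B32, 35B06, 33C55
\end{abstract}
\maketitle

\section{Introduction}
We consider the Lane-Emden problem
\begin{equation}\label{LE}
\left\{\begin{array}{ll}-\Delta u=|u|^{p-1}u\qquad&\text{in }A,\\ u=0&\text{on }\partial A,\end{array}\right.
\end{equation}
in a fixed annulus $A=\{x\in\R^N: a<|x|<b\}$, with $p>1$. The \emph{symmetry group} of $u$ is $\{g\in O(N):u\circ g=u\}$, and $u,v$ are \emph{congruent} if $v=u\circ g$ for some $g\in O(N)$. For every $p$ there is exactly one positive radial solution $u_p$, see \cite{NN}. Two basic questions are how many other positive solutions there are, and how much symmetry they must retain.

Starting with \cite{Co,Li}, these questions have been studied mainly in thin annuli, by minimization among symmetric functions. In this way solutions are obtained for those groups whose orbit structure allows it, see \cite{By,CW}. In a fixed annulus and for large supercritical $p$ compactness is lost. It can be recovered in cones of functions of two variables \cite{BCNW,CM}, or one can turn to bifurcation \cite{Lin,GGPS}. Indeed for every $k\ge1$ there is an exponent $p_k$ at which the linearization at $u_p$ degenerates along the spherical harmonics of degree $k$, and $p_k\to\infty$. Continua of $O(N-1)$-invariant solutions issue from these points \cite{GGPS}. Amadori and Gladiali \cite{AG} found further continua in cones of dihedrally symmetric functions, and treated sign changing solutions too.

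These degree arguments give one continuum for each suitable space or cone, and they do not identify the symmetry group of its elements. On the other hand the kernel at $p_k$ has dimension of order $k^{N-2}$. We show that it produces far more solutions, with every finite symmetry that it allows.

\begin{theorem}\label{even}
Let $N\ge5$, let $\Gamma\subset O(N)$ be a finite group containing $-I$, and let $s>0$. For every sufficiently large even $k$ there are at least $k^s$ curves of positive solutions to \eqref{LE} through $(p_k,u_{p_k})$, which are $C^1$ graphs over an open interval of exponents containing $p_k$. For each $p\ne p_k$ in this interval the corresponding solutions are pairwise noncongruent, and their symmetry group is exactly $\Gamma$.
\end{theorem}

The assumption $-I\in\Gamma$ is necessary, since for even $k$ all the solutions near $(p_k,u_{p_k})$ are even functions. As $p_k\le Ck^2$, the number $n_\Gamma(p)$ of noncongruent positive solutions with symmetry group $\Gamma$ satisfies
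\[\limsup_{p\to\infty}\,p^{-s}\,n_\Gamma(p)=\infty\qquad\text{for every }s>0.\]
The remaining groups appear at odd degrees.

\begin{theorem}\label{odd}
There is an absolute constant $N_0$ with the following property. Let $N\ge N_0$ and let $\Gamma\subset O(N)$ be a finite group which does not contain $-I$. For every sufficiently large odd $k$, the point $(p_k,u_{p_k})$ is a limit of positive solutions $(p,u)$ to \eqref{LE} whose symmetry group is exactly $\Gamma$.

Consequently, in every annulus of dimension $N\ge N_0$, every finite subgroup of $O(N)$, the trivial one included, is the symmetry group of positive solutions with arbitrarily large exponents.
\end{theorem}

For even $k$ the leading term of the bifurcation equation does not depend on the problem: one looks for critical points of $\int y^3$ among spherical harmonics of norm one. This question goes back to Busse \cite{Bu}. It has been studied mostly for $N=3$, in fixed point spaces of low dimension or for small $k$, see \cite{IG,CLM,Ma}. Theorem \ref{even} comes from a result on this universal problem.

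Our critical points are close to sums of zonal harmonics, and are found by a reduction of the kind used for concentrating solutions since \cite{FW}. For the Schr\"odinger equation, gluing has produced solutions without symmetry in \cite{AMPW}. There the peaks have to form a balanced network. Here the interaction between two poles oscillates with their distance, at the scale $1/k$. An equidistribution argument then gives equilibria near any generic configuration, and this accounts both for the freedom in the symmetry and for the number of branches. For odd $k$ the leading term is quartic and depends on the annulus. However it is a positive combination of universal forms, which we handle uniformly.

Our results are local: we do not follow the branches away from $p_k$. The dimensions $N=3,4$ are not covered, and we have not tried to compute $N_0$.

The paper is organized as follows. In Section \ref{S2} we derive the bifurcation equation, and in Section \ref{S3} we give the gluing construction. Theorems \ref{even} and \ref{odd} are proved in Sections \ref{S4} and \ref{S5}.

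\section{The bifurcation equation}\label{S2}
Throughout $N\ge5$, the sphere $S=\mathbb S^{N-1}$ carries its probability measure $d\omega$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ refer to $L^2(S)$. We write $H_k$ for the space of spherical harmonics of degree $k$, $\Pi_k$ for the projection onto it, $H_k^\Gamma$ for its $\Gamma$-invariant part, and
\[\alpha=\tfrac{N-2}2,\qquad \kappa=k+\alpha,\qquad\lambda_k=k(k+2\alpha),\qquad D_k=\dim H_k\asymp k^{2\alpha}.\]
Constants $C,c,\delta$ are positive and independent of $k$, and $c_N$ stands for various positive constants depending only on $N$.

Let $\nu_1(p)<\nu_2(p)<\dots$ be the eigenvalues of
\[-\phi''-\tfrac{N-1}r\phi'-pu_p^{p-1}\phi=\nu r^{-2}\phi,\qquad\phi(a)=\phi(b)=0,\]
with eigenfunctions $\phi_{i,p}$ orthonormal in $L^2(r^{N-3}dr)$ and $\phi_{1,p}>0$. We recall the following facts, see \cite{GGPS} and \cite[Proposition 2.1]{AG}.

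\begin{proposition}
For every $p>1$ one has $\nu_1(p)<0<\nu_2(p)$. Moreover $\nu_1(p)\to0$ as $p\to1$, $\nu_1(p)\to-\infty$ as $p\to\infty$, and the zeros of $\mu(p):=\nu_1(p)+\lambda_k$ are isolated.
\end{proposition}

We let $p_k$ be any point where $\mu$ changes sign. Then $p_k\to\infty$. Testing with $u_p$ and using Hardy's inequality gives $\nu_1(p)\le-(p-1)\alpha^2$, whence $p_k\le1+\lambda_k/\alpha^2$.

We call \emph{admissible} any countable convex combination $m(\tau)$ of the functions
\begin{equation}\label{adm}
\frac1{\tau^2-1}\qquad\text{and}\qquad\frac{1+s}{\tau^2+s},\quad 0\le s\le\infty,
\end{equation}
and we set $\tau_l=\sqrt{\lambda_l/\lambda_k}$. The symbol $\sum'$ denotes a sum over the even $l$ with $2\le l\le2k$.

\begin{lemma}\label{LS}
Let $p_k>6$. Near $(p_k,0)\in\R\times H_k$ there are $O(N)$-equivariant $C^4$ maps $u(p,y)\in C^1_0(\bar A)$ and $\cB(p,y)\in H_k$ such that the solutions to \eqref{LE} near $(p_k,u_{p_k})$ are the $u(p,y)$ with $\cB(p,y)=0$. They are positive, $u(p,0)=u_p$, the map $u(p,\cdot)$ is injective, and $\cB(p,\cdot)$ is a gradient. Moreover, for some $C^1$ map $\cC$ and some $q>0$:
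\begin{enumerate}[i)]
\item if $k$ is even, $\cB(p,ty)=t\mu(p)y-t^2\cC(p,t,y)$ and $\cC(p_k,0,y)=q\,\Pi_k(y^2)$;
\item if $k$ is odd, $\cB(p,ty)=t\mu(p)y-t^3\cC(p,t,y)$ and
\[\cC(p_k,0,y)=q\,\Pi_k\Big(y\sum\nolimits'm(\tau_l)\Pi_l(y^2)\Big)+q_0\|y\|^2y,\]
where $m$ is admissible and $q_0\in\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f(u)=|u|^{p-1}u$, which is $C^5$ in $(p,u)$, and $\phi=\phi_{1,p}$. The operator $L=-\Delta-f'(u_p)$ maps $\phi_{i,p}Y$, with $Y\in H_l$, to $(\nu_i+\lambda_l)r^{-2}\phi_{i,p}Y$. Hence its kernel at $p_k$ is $\phi H_k$. By the implicit function theorem there are unique small $v$ and $\cB\in H_k$, with $v$ orthogonal to $r^{-2}\phi H_k$, such that $u=u_p+\phi y+v$ solves $-\Delta u-f(u)=r^{-2}\phi\,\cB$. Equivariance follows from uniqueness, and positivity from Hopf's lemma for $u_p$. Up to a constant factor $\cB$ is the gradient in $y$ of the energy of $u$. Further $v=O(\|y\|^2)$ and
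\[\cB=\mu y-\Pi_k\int_a^b\big[f(u)-f(u_p)-f'(u_p)(u-u_p)\big]\phi\, r^{N-1}dr .\]
At $p=p_k$ set
\[q_i=\tfrac12\int_a^bf''(u_p)\phi^2\phi_{i,p}\,r^{N-1}dr,\qquad q_\infty=\tfrac16\int_a^bf'''(u_p)\phi^4r^{N-1}dr>0.\]
Then i) holds with $q=q_1>0$. If $k$ is odd, equivariance under $-I$ shows that $\cB$ is odd in $y$. The quadratic part of $v$ solves $Lv=\frac12f''(u_p)\phi^2y^2$, so it equals $\sum_{i,l}q_i(\lambda_l+\nu_i)^{-1}\phi_{i,p}\Pi_l(y^2)$, where $l\le2k$ is even. Therefore
\[\cC(p_k,0,y)=\Pi_k\Big(y\sum_l\Big[q_\infty+\sum_{i\ge1}\frac{2q_i^2}{\lambda_l+\nu_i}\Big]\Pi_l(y^2)\Big).\]
Since $\nu_1=-\lambda_k$, $\nu_i>0$ for $i\ge2$ and $\sum q_i^2<\infty$, the square bracket is a positive multiple of an admissible function of $\tau_l$. The term $l=0$ is a multiple of $\|y\|^2y$.
\end{proof}

In particular $u(p,y)$ and $y$ have the same symmetry group, which contains $-I$ when $k$ is even.

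Let $\cZ$ be the centralizer in $O(N)$ of a finite group $\Gamma$, and let $\Phi$ be a smooth $O(N)$-invariant function on $H_k$. A critical point $y\in H_k^\Gamma$ of $\Phi$ will be called \emph{$\Gamma$-regular} if its symmetry group is $\Gamma$ and the kernel of $\Phi''(y)$ in $H_k^\Gamma$ is the tangent space to the orbit $\cZ y$.

We shall use the fact that
\begin{equation}\label{nss}
\text{a group $K\supset\Gamma$ lying in a small enough neighborhood of $\Gamma$ equals $\Gamma$.}
\end{equation}
Indeed the elements of $K$ close to $I$ form a subgroup, and $O(N)$ has no small subgroups.

\begin{lemma}\label{pers}
Let $y_0$ be $\Gamma$-regular, and let $V_\epsilon$ be a $C^1$ family of equivariant gradient fields on a ball of $H_k$ centered at $0$ and containing $y_0$, with $\epsilon\in\R^n$ and $V_0=\nabla\Phi$. For small $\epsilon$ there is a $C^1$ family $y_\epsilon$ of zeros of $V_\epsilon$, starting at $y_0$, with symmetry group $\Gamma$.
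\end{lemma}
\begin{proof}
Restrict the invariant potential of $V_\epsilon$ to the affine subspace of $H_k^\Gamma$ through $y_0$ normal to $\cZ y_0$. The implicit function theorem gives critical points $y_\epsilon$ of the restriction. They are critical in $H_k^\Gamma$ by $\cZ$-invariance, and in $H_k$ by equivariance. Their symmetry group is $\Gamma$ by compactness of $O(N)$ and \eqref{nss}.
\end{proof}

\section{Critical points near sums of zonal harmonics}\label{S3}
\subsection*{Zonal harmonics}
Let $G_k$ be the Gegenbauer polynomial of degree $k$ and parameter $\alpha$, with $G_k(1)=1$. The zonal harmonic $z_\xi(\omega)=\sqrt{D_k}\,G_k(\xi\cdot\omega)$ with pole $\xi\in S$ satisfies $\langle y,z_\xi\rangle=y(\xi)/\sqrt{D_k}$ for $y\in H_k$, so that $\langle z_\xi,z_\eta\rangle=G_k(\xi\cdot\eta)$. By \cite[Theorems 7.32.2 and 8.21.8],
\begin{equation}\label{Darb}
|G_k(\cos\theta)|\le \frac C{(k\sin\theta)^{\alpha}},\qquad G_k(\cos\theta)=c_N\frac{\cos(\kappa\theta-\alpha\pi/2)}{(k\sin\theta)^\alpha}+O(k^{-\alpha-1}),
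\end{equation}
the latter locally uniformly in $(0,\pi)$. For even $l\le2k$, Dougall's formula \cite[Section 6.8]{AAR} reads
\begin{equation}\label{Doug}
I_l:=\int_S(G_k^2G_l)(\xi\cdot\omega)\,d\omega=c_N\frac{(k+l/2+2\alpha-1)!}{(k+l/2+\alpha)!}\,\frac{\pi_{l/2}^2\,\pi_{k-l/2}}{\rho_k^2\,\rho_l},
\end{equation}
where $\pi_n=(n+\alpha-1)!/n!$ and $\rho_n=(n+2\alpha-1)!/n!$, factorials being defined by the Gamma function.

We denote by $g_j$, $d_j\asymp(j+1)^{N-3}$ and $\mu_j=j(j+N-3)$ the analogues of $G_j$, $D_j$ and $\lambda_j$ on $\mathbb S^{N-2}$. Laplace's formula
\begin{equation}\label{Lap}
g_j(t)=\int_{\mathbb S^{N-3}}\big(t+i s_1\sqrt{1-t^2}\big)^jds\qquad\text{gives}\qquad|g_j(t)|\le t^2+\frac{1-t^2}{N-2}
\end{equation}
for $j\ge2$, with strict inequality when $0<|t|<1$.

Write $\omega=\cos\theta\,\xi+\sin\theta\,\vartheta$ with $\vartheta\in\mathbb S^{N-2}$. Then $H_k$ is the orthogonal sum, for $0\le j\le k$, of the spaces $\{f_j(\theta)Y(\vartheta)\}$, where $Y$ is a harmonic of degree $j$ and $f_j=f_j^k$ has norm one. Let $P_j^\xi$ be the corresponding projections. A symmetric operator on $H_k$ which commutes with the stabilizer of $\xi$ is a combination of the $P^\xi_j$. If $\eta,\zeta$ have coordinates $(\theta,\vartheta),(\theta',\vartheta')$, the addition formula on $\mathbb S^{N-2}$ gives
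\begin{equation}\label{add}
\langle P_j^\xi z_\eta,z_\zeta\rangle=D_k^{-1}d_j\,f_j(\theta)f_j(\theta')\,g_j(\vartheta\cdot\vartheta').
\end{equation}
Let $X_i=\vartheta_i\partial_\theta+\cot\theta\,(\nabla_\vartheta)_i$, $1\le i\le N-1$, be the infinitesimal rotations which move $\xi$, and let $(\vartheta_iY)_\pm$ be the components of degree $j\pm1$ of $\vartheta_iY$. We fix signs so that $f_j'-j\cot\theta\, f_j=\sqrt{\lambda_k-\lambda_j}\,f_{j+1}$. The usual ladder relation is then
\begin{equation}\label{ladder}
X_i(f_jY)=\sqrt{\lambda_k-\lambda_j}\,f_{j+1}(\vartheta_iY)_+-\sqrt{\lambda_k-\lambda_{j-1}}\,f_{j-1}(\vartheta_iY)_- .
\end{equation}
For $\|Y\|=1$ the sums $\sum_i\|(\vartheta_iY)_\pm\|^2$ are, respectively,
\[A_j=\frac{j+N-3}{2j+N-3},\quad B_j=\frac j{2j+N-3},\qquad\text{and}\quad t\,g_j=A_jg_{j+1}+B_jg_{j-1}.\]

\begin{lemma}\label{rec}
Let $h\in H_l$ be zonal with pole $\xi$, and let $t_j=\int_Shf_j^kf_j^n$. With $\Lambda_j=\sqrt{(\lambda_k-\lambda_j)(\lambda_n-\lambda_j)}$ we have, for $0\le j<\min(k,n)$,
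\[A_j\Lambda_jt_{j+1}+B_j\Lambda_{j-1}t_{j-1}=\big(\tfrac12(\lambda_k+\lambda_n-\lambda_l)-\mu_j\big)t_j .\]
\end{lemma}
\begin{proof}
Let $v=f_j^kY$ and $v'=f_j^nY$ with $\|Y\|=1$. From $\int h\,\Delta_S(vv')=-\lambda_lt_j$ we get $\int h\nabla v\cdot\nabla v'=\frac12(\lambda_k+\lambda_n-\lambda_l)t_j$. Now use $\nabla v\cdot\nabla v'=\sum_iX_iv\,X_iv'+\nabla_\vartheta v\cdot\nabla_\vartheta v'$ and \eqref{ladder}.
\end{proof}

For a function $F$ on a fixed ball, possibly vector valued, we put $|F|_n=\sum_{i\le n}k^{-i}\sup\|\nabla^iF\|$. Infinitesimal rotations have norm $O(k)$ on $H_k$, so $|z_\xi|_n\le C_n$ as a function of $\xi$. By interpolation between $C^0$ and $C^n$, for $s,\varepsilon>0$,
\begin{equation}\label{interp}
|F|_0\le Ck^{-s}\ \text{ and }\ |F|_n\le C_nk\ \text{ for all $n$}\quad\Longrightarrow\quad|F|_2\le C_\varepsilon k^{-s+\varepsilon},
\end{equation}
and the same holds with any fixed order in place of $2$.

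\begin{lemma}\label{inter}
Let $\epsilon_N=1/2$ for $N\ge6$ and $\epsilon_5=1/3$. Suppose that the angles from $\xi$ to $\eta$ and to $\zeta$ stay in a compact subset of $(0,\pi)$, which omits $\pi/2$ if $N=5$. Then $\|P_i^\xi P_j^\eta\|\to0$ as $k\to\infty$, for fixed $i,j$. If $T=\sum t_jP_j^\xi$, then
\[\|Tz_\eta\|^2\le Ck^{\epsilon_N-2\alpha}\|T\|_{\HS}^2 .\]
If moreover $|\xi\wedge\eta\wedge\zeta|\ge c$, then $|\langle Tz_\eta,z_\zeta\rangle|\le Ck^{\epsilon_N+1/2-2\alpha}\|T\|_{\HS}$.
\end{lemma}
\begin{proof}
By \eqref{ladder} and induction, a unit vector in the range of $P_j^\xi$ is a combination with bounded coefficients of the $k^{-n}X_{i_1}\cdots X_{i_n}z_\xi$, $n\le j$. Scalar products of such vectors with poles $\xi$ and $\eta$ are rescaled derivatives of $G_k(\xi\cdot\eta)$. They tend to zero by \eqref{Darb} and \eqref{interp}.

Next we claim that $f_j(\theta)^2\le Ck^{\epsilon_N}$ for the angles considered. Put $\varphi=f_j\sin^\alpha\theta$. Then $\varphi^2=c_N(1-t^2)^{\beta+1/2}\mathbf P(t)^2$, where $t=\cos\theta$ and $\mathbf P$ is the orthonormal Jacobi polynomial of degree $n=k-j$ with both parameters equal to $\beta=j+\alpha-1/2\ge1$. This quantity is at most $C(2n+2\beta+1)^{1/2}$ by \cite[Theorem 1.1]{HS}, which settles $N\ge6$.

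For $n\ge6$ it is also at most $C\beta^{1/3}(1+\beta/n)^{1/6}$ by \cite[Theorem 1]{Kr}, which settles $N=5$ and $j\le(1-\delta)k$. In the remaining case we may assume $\theta+c\le\theta_1<\pi/2$, by symmetry. We have $\varphi(0)=0$ and
\[\varphi''=\big((j+\alpha)(j+\alpha-1)\sin^{-2}\theta-\kappa^2\big)\varphi ,\]
where the coefficient is positive on $(0,\theta_1)$ if $\delta$ is small and $k$ is large. So $\varphi^2$ increases there, and $\varphi(\theta)^2\le c^{-1}\int_0^\pi\varphi^2\le C$. This proves the claim.

Since $\|T\|^2_\HS=\sum d_jt_j^2$, the bound for $\|Tz_\eta\|$ follows from \eqref{add}. For the last bound we also use $|g_j(\vartheta\cdot\vartheta')|\le Cd_j^{-1/2}$ and $\sum_j d_j^{1/2}|t_j|\le(k+1)^{1/2}\|T\|_\HS$.
\end{proof}

\subsection*{Configurations}
Fix a finite group $\Gamma\subset O(N)$. In this section $k$ is even if $-I\in\Gamma$, and odd otherwise. Let $\Gamma_0\ni I$ be a set of representatives of $\Gamma$ modulo $\Gamma\cap\{\pm I\}$, and fix $M\ge N+1$. For $x=(x_1,\dots,x_M)\in S^M$ we define
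\[X(x)=\{\gamma x_i:\gamma\in\Gamma_0,\ i\le M\},\qquad Z(x)=\sum_{\xi\in X(x)}z_\xi\ \in H_k^\Gamma ,\]
and we write $\theta_{\xi\eta}$ for the angle between $\xi$ and $\eta$.

\begin{lemma}\label{gen}
For $x$ in an open dense subset of $S^M$:
\begin{enumerate}[i)]
\item any $N$ of the $x_i$ are independent, no two of the points $\gamma x_i$, $\gamma\in\Gamma_0$, are parallel, and if $N=5$ no two are orthogonal;
\item three distinct points of $X(x)$ are either independent, or their mutual angles are constant functions of $x$;
\item the stabilizer of $X(x)\cup-X(x)$ in $O(N)$ is $\pm\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only finitely many polynomial relations are involved, so it suffices to examine those which hold identically. For i), note that $x\cdot\gamma x\equiv0$ makes $\gamma$ skew, which is impossible in odd dimension.

In ii) the only nontrivial case is $x\wedge Px\wedge Qx\equiv0$, with $I,P,Q\in O(N)$ pairwise nonproportional. This identity extends to $\mathbb C^N$. It fails if both $P$ and $Q$ are reflections up to sign, so we may assume that every eigenspace of $P$ has codimension at least $2$. Let $e,e'$ be eigenvectors of $P$ with different eigenvalues. Taking $x=e+te'$ and $t\to0$ we get $Qe\in\mathrm{span}(e,e')$, and varying $e'$ we get $Qe\parallel e$. Thus $Q$ is scalar on each eigenspace of $P$. Choosing for $x$ a sum of one eigenvector for each eigenvalue, we find $Q=sI+tP$, where $s,t$ are necessarily real and nonzero. Now $Q^TQ=I$ shows that $P+P^T$ is scalar, so the three angles are constant.

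For iii), let $gx_i=\gamma_ix_{n(i)}$ with $\gamma_i\in\pm\Gamma$. The relations $x_i\cdot x_j=\gamma_ix_{n(i)}\cdot\gamma_jx_{n(j)}$ hold identically only if $\{n(i),n(j)\}=\{i,j\}$ for all $i\ne j$. Hence $n(i)=i$, then $\gamma_i=\gamma_j$, and $g=\gamma_1$.
\end{proof}

We fix a small closed ball $B_0$, in an analytic chart, contained in this open set, and call $x^0$ its center. The norms $|\cdot|_n$ refer to $B_0$.

\begin{proposition}\label{glue}
For each large $k$ let $\cP$ be an $O(N)$-invariant homogeneous polynomial of degree $3$ or $4$ on $H_k$, whose symmetric multilinear form has norm at most $Ck^{1/2}$. Let $\Phi(y)=\frac12\|y\|^2-\cP(y)$, and assume that:
\begin{enumerate}
\item[(H1)] $\cP''(z_\xi)=\sum\beta_jP^\xi_j$, with $\beta_1=1$, $|\beta_j-1|\ge\delta$ for $j\neq1$, and $|\beta_j|\le C(j+1)^{-\delta}$;
\item[(H2)] $|\cP''(Z)|_2\le C$ and $|\cP''(Z)-\sum_{\xi\in X}\cP''(z_\xi)|_0\to0$;
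\item[(H3)] $|\nabla\Phi(Z)|_0^2\le Ck^{-\alpha-1/6}$;
\item[(H4)] $\Phi(Z)=\mathrm{const}-h_kk^{-\alpha}W+O(k^{-\alpha-1/6})$ on $B_0$, where $c\le h_k\le C$,
\[W(x)=\sum_{\xi\ne\eta\in X(x)}\frac{\cos(\kappa\theta_{\xi\eta}-\psi_k)}{\sin^\alpha\theta_{\xi\eta}},\]
and $\psi_k$ is a real number, equal to $\alpha\pi/2$ if $k$ is even.
\end{enumerate}
Then for large $k$ the function $\Phi$ has at least $c\,k^{M(N-1)-N(N-1)/2}$ pairwise noncongruent $\Gamma$-regular critical points.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to $B_0$.} We may assume $\delta\le1$. Let $E=E(x)$ be the sum of the ranges of the $P_1^\xi$, $\xi\in X$, and let $\Pi^\perp$ be the projection onto $E^\perp$. The normalized vectors $X_iz_\xi$ form an almost orthonormal basis of $E$. Hence $|\Pi^\perp|_2\le C$. Moreover $k^{-1}dZ$ is an isomorphism onto $E\cap H_k^\Gamma$ with bounded inverse, because $\Gamma/(\Gamma\cap\{\pm I\})$ permutes the summands of $E$ freely.

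Choose $J\ge1$, independent of $k$, with $\#X\cdot\sup_{j>J}|\beta_j|\le\delta/4$. By Lemma \ref{inter} the projections $P_j^\xi$ with $j\le J$, $\xi\in X$, differ by $o(1)$ from mutually orthogonal projections $\tilde P^\xi_j$. By (H2), $\Phi''(Z)$ is within $\delta/4+o(1)$ of $I-\sum_{\xi}\sum_{j\le J}\beta_j\tilde P_j^\xi$. The kernel of this operator is close to $E$, and its other eigenvalues have modulus at least $\delta$. So
\[\mathcal L=\Pi^\perp\Phi''(Z)\Pi^\perp+I-\Pi^\perp\]
is invertible, and $|\mathcal L^{-1}|_2\le C$.

For $w\perp E$, the equation $\Pi^\perp\nabla\Phi(Z+w)=0$ reads
\[w=\mathcal L^{-1}\Pi^\perp\big[-\nabla\Phi(Z)+\nabla\cP(Z+w)-\nabla\cP(Z)-\cP''(Z)w\big].\]
By (H3) and \eqref{interp}, $|\nabla\Phi(Z)|_2=o(\varepsilon_k)$ with $\varepsilon_k=k^{-\alpha/2-1/14}$. On the set $\{w\in C^2(B_0,H_k^\Gamma):|w|_2\le\varepsilon_k\}$ the right hand side has Lipschitz constant $O(k^{1/2}\varepsilon_k)=o(1)$. So it has a fixed point $w(x)$. By (H4) and \eqref{interp}, the function $F=\Phi(Z+w)$ satisfies
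\begin{equation}\label{red}
\big|h_k^{-1}k^\alpha(F-\mathrm{const})+W\big|_2\to0 .
\end{equation}
Small solutions are unique at each $x$, so $Z+w$ is $\cZ$-equivariant and $F$ is $\cZ$-invariant.

The map $(x,w')\mapsto Z(x)+w(x)+w'$, with $w'\in E(x)^\perp\cap H_k^\Gamma$, is a local diffeomorphism at $w'=0$. In these coordinates, at $w'=0$, the derivative $\partial_{w'}\Phi$ vanishes and $\partial^2_{w'}\Phi$ is invertible. Thus a critical point of $F$ gives a critical point of $\Phi$, with the same nullity in $H_k^\Gamma$.

\emph{Step 2: the angles.} Let $\theta_{ij\gamma}$ be the angle between $x_i$ and $\gamma x_j$, for $\gamma\in\Gamma_0$. We collect in a vector $\Theta'$ those with $i<j$, and in $\Theta''$ those with $i=j$ and $\gamma\ne I$. Put $\Theta=(\Theta',\Theta'')=(\theta_e)_e$. For even $k$ the summands of $W$ are invariant under $\theta\mapsto\pi-\theta$. So for both parities
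\[W=\sum_ea_e(x)\cos(\kappa\theta_e(x)-\psi_k),\]
with smooth positive $a_e$ independent of $k$. We need two facts.

(a) \emph{The kernel of $d\Theta'(x^0)$ is the tangent space to $\cZ x^0$.} Let $(v_i)$ be in the kernel, so that $v_i\cdot\gamma x_j+x_i\cdot\gamma v_j=0$ for all $i\ne j$ and $\gamma\in\Gamma$. Taking $\gamma=I$ we see that the Gram matrix of the $x_i$ is stationary. As they span $\R^N$, there is a skew matrix $R$ with $v_i=Rx_i$. Then $x_i\cdot(\gamma R-R\gamma)x_j=0$ for $i\ne j$, and Lemma \ref{gen} i) gives $\gamma R=R\gamma$. The converse is clear.

(b) \emph{If $\ell\cdot\Theta$ is constant on $B_0$, where $\ell=(\ell',\ell'')$, then $\ell'=0$.} Fix $i<j$ and differentiate in $x_j$. We find that $\sum_\gamma\ell_{ij\gamma}\nabla_{x_j}\theta_{ij\gamma}$ does not depend on $x_i$. By analyticity this is true for all $x_i\in S\setminus\pm\Gamma x_j$. As $x_i\to\gamma x_j$ the vector $\nabla_{x_j}\theta_{ij\gamma}$ has no limit, while the other terms are continuous. Hence $\ell_{ij\gamma}=0$.

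Let $\mathbb T$ be the compact group of those $t=(t_e)$ modulo $2\pi$ such that $\ell\cdot t=0$ for each integer vector $\ell$ with $\ell\cdot\Theta$ constant. By (b), $\mathbb T=\mathbb T'\times\mathbb T''$, where $\mathbb T'$ is the full torus of the variables $\Theta'$. The map $x\mapsto\kappa(\Theta(x)-\Theta(x^0))$ takes values in $\mathbb T$. A nontrivial character of $\mathbb T$ is given by an $\ell$ for which the analytic function $\ell\cdot\Theta$ is not constant. Then $\int_Be^{i\kappa\ell\cdot\Theta}dx\to0$ for each ball $B\subset B_0$, by the Riemann-Lebesgue lemma. By Weyl's criterion, the image of the normalized measure of $B$ converges to the Haar measure of $\mathbb T$.

\emph{Step 3: critical points.} Let $t^k$ maximize $\sum_ea_e(x^0)\cos(t_e-\psi_k)$ on the coset $\kappa\Theta(x^0)+\mathbb T$. On $\mathcal N=(\ker d\Theta'(x^0))^\perp$ define
\[V_k(h)=\sum_ea_e(x^0)\cos\big(t^k_e+d\theta_e(x^0)h-\psi_k\big).\]
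Observe that $d\Theta(x^0)h\in\mathbb T$ modulo $2\pi$. Since $\mathbb T$ is a product, the sums over $\Theta'$ and over $\Theta''$ are both maximal at $h=0$, and in the first one every cosine equals $1$ there. Hence $\nabla V_k(0)=0$ and $V_k''(0)\le-cI$, while $V_k$ is bounded in $C^3$. So there is $\varepsilon>0$, independent of $k$, such that any function which is $\varepsilon$-close to $V_k$ in $C^2$ on the unit ball of $\mathcal N$ has a nondegenerate local maximum there.

Fix $r>0$ small. We call $x$ \emph{good} if $|x-x^0|<r$ and $\kappa\Theta(x)$ is within $r$ of $t^k$ modulo $2\pi$. Covering $\mathbb T$ by finitely many balls of radius $r/2$, we see from Step 2 that the good points have measure at least $c>0$ for all large $k$. If $x$ is good, then $h\mapsto W(x+h/\kappa)$ is within $Cr+o(1)$ of $V_k$ in $C^2$.

By \eqref{red}, the restriction of $F$ to $x+\mathcal N$ has a nondegenerate local minimum $\bar x$ with $|\bar x-x|\le1/\kappa$. By (a), $\mathcal N$ is a complement of the tangent space to $\cZ\bar x$ if $r$ is small. So $\bar x$ is critical for $F$, with nullity $\dim\cZ$. Step 1 gives a critical point $y_x=Z(\bar x)+o(1)$ of $\Phi$, whose nullity in $H_k^\Gamma$ is $\dim\cZ$.

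\emph{Step 4: symmetry and counting.} Suppose that $x,x'$ are good and $y_{x'}=y_x\circ g^{-1}$. Taking the scalar product with $z_\eta$, $\eta\in X(\bar x')$, we get
\[\sum_{\xi\in X(\bar x)}G_k(g\xi\cdot\eta)=1+o(1).\]
By \eqref{Darb}, each point of $X(\bar x')$ is within $C/k$ of $\pm gX(\bar x)$.

Take first $x'=x$. By compactness and Lemma \ref{gen} iii), the symmetry group $K\supset\Gamma$ of $y_x$ lies in any given neighborhood of $\pm\Gamma$, if $r$ is small and $k$ is large. Then $\pm K=\pm\Gamma$ by \eqref{nss}. As $-I\in K$ exactly when $k$ is even, $K=\Gamma$. In particular $\cZ y_x$ has dimension $\dim\cZ$, and $y_x$ is $\Gamma$-regular.

In general, we have shown that $x'$ is within $C/k$ of a bounded number of $O(N)$-orbits in $S^M$, determined by $x$. So each congruence class arises from a set of good points of measure at most $Ck^{\dim O(N)-M(N-1)}$. The lower bound on the number of classes follows.
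\end{proof}

\section{Bifurcation at even degrees}\label{S4}
Let $k$ be even. By \eqref{Doug}, $I_k\asymp k^{-2\alpha-1}$ and $e_k:=\int_Sz_\xi^3=D_k^{3/2}I_k>0$. We set
\[\cP(y)=\frac1{3e_k}\int_Sy^3,\qquad T_yv=e_k^{-1}\Pi_k(yv).\]
Then $\nabla\cP(y)=T_yy$, $\cP''(y)=2T_y$ and $T_{z_\xi}z_\xi=z_\xi$.

\begin{lemma}\label{cubic}
We have $\|T_y\|_\HS^2\le Ck\|y\|^2$, and {\rm(H1)} holds for large $k$.
\end{lemma}
\begin{proof}
The invariant quadratic form $\|T_y\|^2_\HS$ is a multiple of $\|y\|^2$, because $H_k$ is irreducible. Since $\Pi_k$ has kernel $D_kG_k$, the trace of this form is $e_k^{-2}\iint(D_kG_k)^3=1/I_k$. So the multiple is $1/(D_kI_k)\le Ck$.

Write $T_{z_\xi}=\sum b_jP_j^\xi$, so that $\beta_j=2b_j$ and $b_0=1$. Lemma \ref{rec} with $l=n=k$ gives $A_j'b_{j+1}+B_j'b_{j-1}=C_j'b_j$, where
\[A_j'=A_j\Big(1-\frac{\lambda_j}{\lambda_k}\Big),\qquad B_j'=B_j\Big(1-\frac{\lambda_{j-1}}{\lambda_k}\Big),\qquad C_j'=\frac12-\frac{\mu_j}{\lambda_k}.\]
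Hence $b_1=1/2$, and $b_j\to g_j(1/2)$ for fixed $j$ as $k\to\infty$. By \eqref{Lap}, $|g_j(1/2)|<1/2$ for $j\ge2$. It therefore suffices to prove that $b_j^2\le C/j$ for $j\ge1$, uniformly in $k$.

For $j>k/4$ this follows from $d_jb_j^2\le Ck$ and $N\ge5$. For $j\le k/4$ we use the classical method of Tur\'an determinants. The forms $Q_j(s,t)=A_j's^2-C_j'st+B_j't^2$ are uniformly positive definite for $j_0\le j\le k/4$, with $j_0$ fixed, because there $A_j',B_j'\ge2/5$ and $|C_j'|\le1/2$. The recurrence gives
\[Q_j(b_{j+1},b_j)=B_j'(b_j^2-b_{j+1}b_{j-1})=\frac{B_j'}{A_j'}\,Q_j(b_j,b_{j-1}).\]
The coefficients have bounded variation in $j$, uniformly in $k$. So $Q_j\le(1+\varepsilon_j)Q_{j-1}$ with $\varepsilon_j\ge0$ and $\sum\varepsilon_j\le C$. We conclude that $b_j^2\le C\prod_{i=j_0}^jB_i'/A_i'\le Cj^{3-N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
We check the remaining assumptions of Proposition \ref{glue}. By (H1) the operators $T_{z_\xi}$ are bounded, and they are conjugate to each other by rotations. So $|T_{z_\xi}|_2\le C$. As $\cP''$ is linear, (H2) holds.

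Next, $\nabla\Phi(Z)=-\sum_{\xi\ne\eta}T_{z_\xi}z_\eta$ and
\[\Phi(Z)=\frac{\#X}6-\frac12\sum_{\xi\ne\eta}G_k(\xi\cdot\eta)-\frac13\sum_{\xi,\eta,\zeta\ \mathrm{distinct}}\langle T_{z_\xi}z_\eta,z_\zeta\rangle .\]
By Lemmas \ref{inter} and \ref{cubic}, both $\|T_{z_\xi}z_\eta\|^2$ and the terms of the last sum with $\xi,\eta,\zeta$ independent are $O(k^{1+\epsilon_N-2\alpha})=O(k^{-\alpha-1/6})$. The other terms of that sum are constant by Lemma \ref{gen} ii), since they depend only on the mutual angles. Together with \eqref{Darb} this gives (H3) and (H4).

Choose $M$ with $M(N-1)-N(N-1)/2>s$. For large $k$ we obtain at least $k^s$ noncongruent $\Gamma$-regular critical points of $\Phi$. Fix such a $k$ and finitely many of these points, at least $k^s$ in number. In Lemma \ref{LS} i) take $t=t(p)=\mu(p)/(qe_k)$. Then
\[\cB(p,ty)=t\mu(p)\Big[y-\frac1{qe_k}\,\cC(p,t,y)\Big],\]
and the square bracket equals $\nabla\Phi(y)$ at $p=p_k$. By Lemma \ref{pers}, each of our critical points continues to a $C^1$ curve $y(p)$ of zeros of the bracket, with symmetry group $\Gamma$. These remain noncongruent for $p$ near $p_k$. Since $p_k$ is an isolated zero of $t(p)$, the curves $u(p,t(p)y(p))$ have all the required properties.
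\end{proof}

\begin{remark}
Only Lemma \ref{LS} i), with $q\neq0$, has been used. So the same conclusion holds at a degenerate sign changing radial solution $u$ with $p>6$, provided that the kernel is a single space $\phi H_k$ with $k$ even and large, and $\int_a^b|u|^{p-3}u\,\phi^3r^{N-1}dr\ne0$. We have verified these two conditions only for positive solutions.
\end{remark}

\section{Bifurcation at odd degrees}\label{S5}
Now $k$ is odd and $N\ge14$, that is $\alpha\ge6$. For an admissible $m$ we define
\[\cK(f,g)=k^{1-2\alpha}\sum\nolimits'm(\tau_l)\langle\Pi_lf,\Pi_lg\rangle .\]
All the estimates below are uniform in $m$. Let $\|\cdot\|_{(q)}$ be the $L^q$ norm for the measure $k^{N-1}d\omega$, and put
\[r=\frac{2(N-1)}{N+1},\qquad q_*=\frac{2N}{N-2}<2r,\qquad\|f\|_*=k^{-2\alpha}\big(\|f\|_{(r)}+\|f\|_{(2)}\big).\]
We use two known results. The first is Sogge's estimate \cite{So}
\begin{equation}\label{Sogge}
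\|y\|_{(q)}\le Ck^\alpha\|y\|\qquad\text{for }y\in H_k,\ q\ge q_*,
\end{equation}
which also gives $\|\Pi_l\|_{L^r\to L^{r'}}\le C(l+1)$. The second is the resolvent estimate $\|(z-\Delta_S)^{-1}\|_{L^r\to L^{r'}}\le C$ for $\mathrm{Re}\sqrt z\ge1/2$, see \cite[Theorem 1.1]{DKS}.

\begin{lemma}\label{bound}
We have $|\cK(f,g)|\le C\|f\|_*\|g\|_*$. In particular $|\cK(y_1y_2,y_3y_4)|\le C\prod\|y_i\|$ for $y_i\in H_k$.
\end{lemma}
\begin{proof}
After rescaling, we have to bound $\sum'm(\tau_l)\langle\Pi_lf,\Pi_lg\rangle$ by a multiple of $k^2\|f\|_{L^r}\|g\|_{L^r}+\|f\|\|g\|$. We may assume that $f,g$ are even and that $m$ is one of the functions \eqref{adm}. For the second kind $0\le m\le1+\tau^{-2}$, and the bound follows from Sobolev's inequality.

For the first kind $m(\tau_l)=\lambda_k/(\lambda_l-\lambda_k)$. This is bounded for $l=0$ and for $l>2k$, so we may sum over all even $l$. The multiplier $(\lambda_l-\lambda_k+2ik)^{-1}$ is bounded from $L^r$ to $L^{r'}$ by the resolvent estimate. Its difference from $(\lambda_l-\lambda_k)^{-1}$ has norm at most $C\sum_{l\ne k}k(l+1)(\lambda_l-\lambda_k)^{-2}\le C$.

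The last statement follows from H\"older's inequality and \eqref{Sogge}.
\end{proof}

Write $z=z_\xi$, $w_l=k^{1-2\alpha}m(\tau_l)\|\Pi_lz^2\|^2$ and $\cK_0=\cK(z^2,z^2)=\sum'w_l$. We have $\|\Pi_lz^2\|^2=D_k^2D_lI_l^2$, and $m(\tau_l)=m(l/k)(1+O(1/l))$ for each function in \eqref{adm}. So \eqref{Doug} and Stirling's formula give
\begin{equation}\label{wl}
w_l=\frac{c_N}k\,(m\sigma)\Big(\frac lk\Big)+O\Big(\frac{(l/k)^{N-7}}{k\,|l-k|}\Big),\qquad\sigma(\tau)=\big(\tau(4-\tau^2)\big)^{N-4}.
\end{equation}
The next lemma is the only place where the dimension has to be larger.

\begin{lemma}\label{quartic}
There is $N_0\ge14$ such that, for $N\ge N_0$ and $k$ large, $\cK_0\ge c>0$ and the polynomial $\cP(y)=\cK(y^2,y^2)/(4\cK_0)$ satisfies $\nabla\cP(z)=z$ and {\rm(H1)}.
\end{lemma}
\begin{proof}
Let $v=f_jY$ with $\|Y\|=1$, and set $\cK_j^*=\cK(z^2,v^2)+2\cK(zv,zv)$. Once $\cK_0\neq0$ is known, we have $\beta_j=\cK_j^*/\cK_0$. Also $\nabla\cP(z)$ is zonal, hence equal to $z$ by the normalization. Thus $\beta_0=3$ by homogeneity and $\beta_1=1$ by rotation invariance.

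\emph{Large $j$.} From \eqref{add} we get $|f_j|\le Ck^\alpha d_j^{-1/2}$, while $\|f_j\|_{(q_*)}\le\|v\|_{(q_*)}\le Ck^\alpha$. By interpolation $\|f_j\|_{(q)}\le Ck^\alpha(j+1)^{-\delta}$ for $q=2r$ and $q=4$. Averaging over the stabilizer of $\xi$ gives $\cK(z^2,v^2)=\cK(z^2,f_j^2)$. Moreover $\|zv\|_*\le\|zf_j\|_*$, because $r\le2$. Lemma \ref{bound} now gives $|\cK_j^*|\le C(j+1)^{-\delta}$.

\emph{Fixed $j$.} We apply Lemma \ref{rec} twice: to $h=\Pi_lz^2$ with the degrees $k,k$, and to $h=z$ with the degrees $k,l$. Comparing with the recurrence of the $g_j$ we find, with $\tau=l/k$,
\begin{align*}
\langle\Pi_lz^2,v^2\rangle&=\|\Pi_lz^2\|^2\big(g_j(1-\tau^2/2)+O_j(1/l)\big),\\
\|\Pi_l(zv)\|^2&=\|\Pi_lz^2\|^2\big(g_j(\tau/2)^2+O_j(1/l)\big).
\end{align*}
Put $h_j(\tau)=g_j(1-\tau^2/2)+2g_j(\tau/2)^2$ and $\Lambda(h)=\mathrm{p.v.}\int_0^2m\sigma h\,d\tau$. Since $l-k$ runs through odd integers, the points $l/k$ near the pole $\tau=1$ are symmetric about it. So \eqref{wl} gives, as $k\to\infty$ and with the constant $c_N$ of that formula,
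\[\cK_0=\tfrac12c_N\Lambda(1)+o(1),\qquad\cK_j^*=\tfrac12c_N\Lambda(h_j)+o(1).\]
It remains to show that, for large $N$, one has $\inf_m\Lambda(1)>0$ and $|\Lambda(h_j)|\le\frac34\Lambda(1)$ for all $j\ge2$.

\emph{Large $N$.} In this paragraph constants are independent of $N$, $j$ and $m$. The function $\tau(4-\tau^2)$ has its only maximum on $[0,2]$ at $2/\sqrt3$, which is interior to $U=[1.1,1.2]$. On $U$ we have $m\ge1/2$, so $\int_Um\sigma\ge cN^{-1}\max\sigma$. There \eqref{Lap} also gives
\[|h_j|\le0.395^2+2\cdot0.6^4+O(1/N)\le1/2 .\]
We have $|h_j|\le3$ on $[0,2]$, and we claim that $|h_j'|\le C$ on $[0.9,1.1]$. Indeed, let $|t|\le3/4$ and $\varrho=|t+is_1\sqrt{1-t^2}|$, so that $1-\varrho^2=(1-t^2)(1-s_1^2)$. Then \eqref{Lap} gives
\[|g_j'(t)|\le C\int j\varrho^{j-1}ds\le C\int\frac{ds}{1-s_1^2}\le C .\]
Further $|\sigma'|\le CN\sigma$ on $[0.9,1.1]$, and $|m|\le C\tau^{-2}$ outside this interval. Hence the part of $\Lambda(1)$ or $\Lambda(h_j)$ which comes from $[0,2]\setminus U$, principal value included, is at most $CNe^{-cN}\max\sigma$. Therefore, as $N\to\infty$,
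\[\Lambda(1)=(1+o(1))\int_Um\sigma,\qquad|\Lambda(h_j)|\le\big(\tfrac12+o(1)\big)\int_Um\sigma ,\]
and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Let $m$ be given by Lemma \ref{LS} ii), and $\cP$ by Lemma \ref{quartic}. We verify (H2)--(H4) by estimating the terms which couple different poles. Let $\xi\ne\eta$ be in $X$, and let $v,v'\in H_k$ have norm one.

(a) We have $|m(\tau_l)|\le Ck^2$. Moreover $\|z_\xi z_\eta\|\le C$ by \eqref{Darb}, and $\|vv'\|\le Ck^{\alpha-1/2}$ by \eqref{Sogge}. Hence, if also $\xi'\ne\eta'$,
\[|\cK(z_\xi z_\eta,z_{\xi'}z_{\eta'})|\le Ck^{3-2\alpha},\qquad|\cK(z_\xi z_\eta,vv')|\le Ck^{5/2-\alpha}.\]

(b) Define $T_\xi$ on $H_k$ by $\langle T_\xi v,v'\rangle=\cK(z_\xi^2,vv')$. Then $T_\xi v=\Pi_k(Fv)$, where $F=k^{1-2\alpha}\sum'm(\tau_l)\Pi_lz_\xi^2$ is zonal. So $\|T_\xi\|_\HS^2\le D_k\|F\|^2\le Ck^5$. Lemma \ref{inter} gives $\|T_\xi z_\eta\|^2\le Ck^{11/2-2\alpha}$. By Lemmas \ref{inter} and \ref{gen}, for distinct $\xi,\eta,\zeta$ the quantity $\langle T_\xi z_\eta,z_\zeta\rangle$ is either constant or $O(k^{7/2-2\alpha})$. Also $T_\xi z_\xi=\cK_0z_\xi$.

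(c) We claim that $\cK(z_\xi v,z_\eta v')\to0$ uniformly. Let $\chi_\xi$ be the characteristic function of the two caps of radius $R/k$ about $\pm\xi$. By \eqref{Darb}, \eqref{Sogge} and $2r\alpha>N-1$, the norm $\|(1-\chi_\xi)z_\xi v\|_*$ tends to zero as $R\to\infty$, uniformly in $k$. By Lemma \ref{bound} it is then enough to consider $\cK(\chi_\xi z_\xi v,\chi_\eta z_\eta v')$ for fixed $R$. Both arguments are $O(1/k)$ in $L^1(S)$. On their supports the kernel $k^{1-2\alpha}\sum'm(\tau_l)D_lG_l$ of $\cK$ is $O(k^{4-\alpha})$, by \eqref{Darb}. So this term is $O(k^{2-\alpha})$.

(d) Finally $\cK(z_\xi^2,z_\eta^2)=\sum'w_lG_l(\cos\theta)$, where $\theta=\theta_{\xi\eta}$. By \eqref{Darb} and \eqref{wl} this equals, up to $O(k^{-\alpha-1}\log k)$,
\[\frac{c_N}{(k\sin\theta)^\alpha}\,\mathrm{Re}\Big[e^{i(\kappa\theta-\alpha\pi/2)}\,\frac1k\sum\nolimits'(m\sigma\tau^{-\alpha})\Big(\frac lk\Big)e^{i(l-k)\theta}\Big].\]
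Write $m\sigma\tau^{-\alpha}=\varrho/(\tau-1)+\tilde m$, where the real number $\varrho$ and $\|\tilde m\|_{C^1[0,2]}$ are bounded. By summation by parts, $\tilde m$ contributes $O(1/k)$ to the square bracket. Moreover $\sum'e^{i(l-k)\theta}/(l-k)=i\pi/2+O(1/k)$. Hence, for some bounded real $\varrho_k$,
\[\cK(z_\xi^2,z_\eta^2)=\varrho_k\frac{\sin(\kappa\theta-\alpha\pi/2)}{(k\sin\theta)^\alpha}+O(k^{-\alpha-1}\log k).\]

Now $\cK_0\cP''(Z)[v,v]=\cK(Z^2,v^2)+2\cK(Zv,Zv)$, so (H2) follows from Lemma \ref{bound}, (a) and (c). Next
\[\cK_0\langle\nabla\Phi(Z),v\rangle=-\sum_{\xi\ne\eta}\big[\cK(z_\xi z_\eta,Zv)+\langle T_\xi z_\eta,v\rangle\big],\]
so (H3) follows from (a), (b) and $\alpha\ge6$. Expanding $\cK(Z^2,Z^2)$ and using (a) and (b) again, we find
\[\Phi(Z)=\mathrm{const}-\sum_{\xi\ne\eta}\Big[\frac12G_k(\xi\cdot\eta)+\frac{\cK(z_\xi^2,z_\eta^2)}{4\cK_0}\Big]+O(k^{7/2-2\alpha}).\]
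The cosine in \eqref{Darb} and the sine in (d) have the same argument, so they cannot cancel. Their combination has the form required in (H4).

By Proposition \ref{glue}, for large $k$ the function $\Phi$ has a $\Gamma$-regular critical point. Fix such a $k$. By Lemma \ref{LS} ii), $\cC(p_k,0,y)=\bar q\,\nabla\cP(y)+q_0\|y\|^2y$ with $\bar q>0$. We apply Lemma \ref{pers} to the fields
\[y-\bar q^{\,-1}\big(\cC(p,t,y)-q_0\|y\|^2y\big),\]
and obtain zeros $y=y(p,t)$ with symmetry group $\Gamma$, for $(p,t)$ near $(p_k,0)$. They satisfy
\[\cB(p,ty)=t\big[\mu(p)-t^2(\bar q+q_0\|y\|^2)\big]y .\]
Since $\mu$ changes sign at $p_k$, for each small $t\ne0$ the square bracket vanishes at some $p(t)$, with $p(t)\to p_k$ as $t\to0$. The functions $u\big(p(t),t\,y(p(t),t)\big)$ are the desired solutions. The last statement of the theorem follows by combining this with Theorem \ref{even}.
\end{proof}

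\end{document}
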